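\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short proof of partial regularity at blow-up times for the Navier--Stokes equations with hyperdissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Katz--Pavlovi\'c and O\.za\'nski that, for hyperdissipation $\alpha\in(1,5/4)$, the spatial singular set of a Leray--Hopf weak solution of the Navier--Stokes equations at its blow-up times has Hausdorff dimension at most $5-4\alpha$. The proof uses Duhamel's formula, Hardy's inequality and the global energy inequality. It also lowers O\.za\'nski's bound on the box-counting dimension from $(-16\alpha^2+16\alpha+5)/3$ to $5-4\alpha$.
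\end{abstract}

\section{Introduction}

This article deals with the hyperdissipative Navier--Stokes system
\begin{equation}\label{NSE}
\begin{split}
u_t+(-\Delta)^\alpha u+(u\cdot\nabla)u+\nabla p&=0\qquad\text{in }\RR^3,\\
\dv u&=0,
\end{split}
\end{equation}
with initial condition $u(0)=u_0$. Here $\alpha\in(1,5/4)$, and $(-\Delta)^\alpha$ is the Fourier multiplier with symbol $|2\pi\xi|^{2\alpha}$.

For $\alpha\geq5/4$ the system is globally well-posed, by a theorem of Lions \cite{lions}. For $\alpha\in(1,5/4)$, Katz and Pavlovi\'c \cite{KP} showed that the singular set at the first blow-up time has Hausdorff dimension at most $5-4\alpha$. O\.za\'nski \cite{Oz} corrected several points of their argument, extended it to Leray--Hopf weak solutions and added a bound on the box-counting dimension. Coiculescu \cite{Co} carried the method over to other nonlinearities. These proofs follow the energy of Littlewood--Paley pieces of $u$ localised to cubes, and they need paraproducts, commutator estimates and a combinatorial construction of a \emph{barrier}. A second approach is due to Colombo, De Lellis and Massaccesi \cite{CDM}, who extended the theory of Caffarelli, Kohn and Nirenberg \cite{CKN} to suitable weak solutions of \eqref{NSE}. It rests on an extension problem for $(-\Delta)^\alpha$, a local energy inequality, and an excess decay estimate obtained by compactness. The proof given here needs neither set of tools.

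We adopt the setting of \cite{Oz}. A \emph{Leray--Hopf weak solution} with divergence-free initial data $u_0\in L^2(\RR^3)$ is a weak solution of \eqref{NSE} on $(0,\infty)$ such that
\begin{equation}\label{EI}
\frac12\|u(t)\|^2+\int_s^t\|(-\Delta)^{\alpha/2}u(\tau)\|^2\dd\tau\leq\frac12\|u(s)\|^2
\end{equation}
for $s=0$ and almost every $s>0$, and for all $t>s$, where $\|\cdot\|$ is the $L^2$ norm. Apart from a null set, the time axis is the union of disjoint \emph{intervals of regularity} $(a_i,b_i)$, $i=1,2,\dots$, on which $u$ is a strong solution, continuous in time with values in every $H^m$ (see \cite{JW,Oz}). If $b_i<\infty$ we let
\[
S_i\coloneqq\{x\in\RR^3: u\text{ is unbounded in }U\times((a_i+b_i)/2,b_i)\text{ for every neighbourhood }U\text{ of }x\},
\]
and otherwise $S_i\coloneqq\emptyset$. The singular set is $S\coloneqq\bigcup_iS_i$. Our main purpose is to prove the following result, which is Theorem~1.1 of \cite{Oz}, except that $u_0\in H^1$ is assumed there.

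\begin{theorem}\label{thm_main}
Let $\alpha\in(1,5/4)$, let $u$ be a Leray--Hopf weak solution of \eqref{NSE} with $u_0\in L^2(\RR^3)$, and let $\varepsilon>0$. There are a constant $C=C(\alpha,\varepsilon,\|u_0\|)$ and collections $\B_j$, $j\in\NN$, of cubes of sidelength $2^{-j(1+\varepsilon)}$ such that
\[
\#\B_j\leq C\,2^{j(5-4\alpha+\varepsilon)}\qquad\text{and}\qquad S\subset\limsup_{j\to\infty}\bigcup_{Q\in\B_j}Q .
\]
Moreover, the Hausdorff dimension of $S$ satisfies $d_H(S)\leq5-4\alpha$.
\end{theorem}

The same argument controls the box-counting dimension
\[
d_B(X)\coloneqq\limsup_{R\to0}\frac{\log N(X,R)}{-\log R},
\]
where $N(X,R)$ is the least number of open balls of radius $R$ that cover $X$. Let $S^{(k)}\coloneqq\bigcup_{i\leq k}S_i$.

\begin{theorem}\label{thm_box}
For $u$ as in Theorem~\ref{thm_main} and every $k\in\NN$ we have $d_B(S^{(k)})\leq5-4\alpha$.
\end{theorem}

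This improves Theorem~1.2 of \cite{Oz}, where the bound is
\[
\frac{-16\alpha^2+16\alpha+5}{3}=\frac{4\alpha+1}{3}\,(5-4\alpha).
\]
The value $5-4\alpha$ is mentioned in Section~4 of \cite{Oz} as the bound that would follow if a loss coming from the low modes could be removed. As far as we know, Theorem~\ref{thm_box} is new. Like the results of \cite{Oz}, both theorems concern only the times $b_i$. They do not replace the space-time estimates for suitable weak solutions in \cite{CDM} and \cite{Jo}.

The proof runs as follows. Duhamel's formula bounds $|u(x,t)|$ in terms of the square of the supremum of $|u|$ over a cylinder of radius $r$ and a weighted space-time $L^2$ norm at scale $r$. If $u$ and $\nabla u$ are small in a weighted $L^2$ space at unit scale, then Hardy's inequality and an average over $\rho$ give a cylinder $Q_\rho$ in which that norm is small whenever $r$ is half the distance from $(x,t)$ to the parabolic boundary. A continuity argument then bounds $u$ inside $Q_\rho$. Thus each singular point accounts for a definite amount of energy or dissipation at every small scale, and we count such points using \eqref{EI}.

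Several of these ideas come from earlier work. The plan of enclosing a point by a barrier and running a small-data argument inside it is due to Katz and Pavlovi\'c \cite{KP}. Selecting a good boundary by averaging, in order to get a regularity criterion at one scale, was done for $\alpha=1$ by Albritton, Barker and Prange \cite{ABP}, following Struwe \cite{St}; they then solve a boundary value problem, which we do not need. Pointwise estimates of the Duhamel term go back to Oseen and Leray; see \cite{LR} for their use in local regularity theory. Weighting a supremum by the distance to the boundary is a standard device (see \cite{Sch}, for example), and so is counting separated singular points (see \cite{RS}). What we add is the observation that, for $\alpha>1$, Hardy's inequality gives a barrier which fits the pointwise estimate directly (Lemma~\ref{lem_barrier}).

Section~\ref{sec_prelims} contains two classical lemmas, with proofs. We prove Theorem~\ref{thm_main} in Section~\ref{sec_main} and Theorem~\ref{thm_box} in Section~\ref{sec_box}.

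\section{Preliminaries}\label{sec_prelims}

We write $\int$ for $\int_{\RR^3}$, and $c$ for positive constants that depend only on $\alpha$. We set
\[
\beta\coloneqq2\alpha-1,\qquad\gamma\coloneqq3-2\alpha,\qquad\text{so that}\qquad 4-\beta=2+\gamma\quad\text{and}\quad0<\gamma<1 .
\]
The inequality $\gamma<1$ is exactly the assumption $\alpha>1$. We use the cylinders $Q_r(x,t)\coloneqq B(x,r)\times(t-r^{2\alpha},t)$ and $Q_r\coloneqq Q_r(0,0)$, and the parabolic length $\ell(x,t)\coloneqq\max(|x|,|t|^{1/2\alpha})$, which satisfies the triangle inequality
\begin{equation}\label{triangle}
|\ell(y,s)-\ell(x,t)|\leq\ell(y-x,s-t).
\end{equation}

From now on a \emph{strong solution on an interval $I$} means a solution of \eqref{NSE} in $C(I;H^3)$. It is continuous, and bounded on $\RR^3\times J$ for every compact $J\subset I$. Strong solutions are preserved by the rescaling
\begin{equation}\label{scaling}
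u\ \longmapsto\ r^\beta u(x+r\,\cdot\,,\,t+r^{2\alpha}\,\cdot\,).
\end{equation}

\subsection{Duhamel's formula}

Let $T$ be the Leray projection, that is, the multiplier with symbol $\mathrm{Id}-\xi\otimes\xi/|\xi|^2$. Let $G_t$ and $K_t$ be the convolution kernels of $\e^{-t(-\Delta)^\alpha}$ and $\e^{-t(-\Delta)^\alpha}T\dv$, respectively. Bounds of the following type are well known; compare \cite{DL,Ta}.

\begin{lemma}\label{lem_kernel}
For $x\in\RR^3$ and $t>0$,
\[
t^{-1/2\alpha}|G_t(x)|+|K_t(x)|\leq c\,(|x|+t^{1/2\alpha})^{-4}.
\]
In particular, $\|K_t\|_{L^1}\leq c\,t^{-1/2\alpha}$.
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Let $m(\xi)$ be either $\e^{-|2\pi\xi|^{2\alpha}}-\e^{-|\xi|^2}$ or an entry of $\widehat{K_1}(\xi)$. The Gaussian is a Schwartz function, so it suffices to show that $|\check m(x)|\leq c(1+|x|)^{-4}$. Away from the origin $m$ is smooth, all its derivatives decay rapidly, and $|\nabla^km(\xi)|\leq c|\xi|^{1-k}$ for $0\leq k\leq6$. In particular $m\in L^1$, so $\check m$ is bounded. Fix $\chi\in C_0^\infty(B(0,2);[0,1])$ with $\chi=1$ on $B(0,1)$. For $x\neq0$ we split $m(\xi)=\chi(|x|\xi)m(\xi)+(1-\chi(|x|\xi))m(\xi)$ and integrate by parts six times in the second piece. This gives
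\[
|\check m(x)|\leq c\int_{|\xi|\leq2/|x|}|\xi|\dd\xi+c\,|x|^{-6}\int_{|\xi|\geq1/|x|}|\xi|^{-5}\dd\xi\leq c\,|x|^{-4}.\qedhere
\]
\end{proof}

A strong solution on $I$ satisfies $u_t+(-\Delta)^\alpha u=-T\dv(u\otimes u)$ in $C(I;L^2)$. Hence
\begin{equation}\label{duhamel}
u(t)=G_{t-s}*u(s)-\int_s^tK_{t-\tau}*(u\otimes u)(\tau)\dd\tau\qquad\text{for }s<t\text{ in }I .
\end{equation}
Both sides are continuous in $x$, so the identity holds at every point.

\subsection{Hardy's inequality}

\begin{lemma}\label{lem_hardy}
For $f\in H^1(\RR^3)$, $x\in\RR^3$ and $r>0$,
\[
\int\frac{|f(y)|^2}{(|y-x|+r)^{2+\gamma}}\dd y\leq\frac4{(1-\gamma)^2}\int\frac{|\nabla f(y)|^2}{(|y-x|+r)^{\gamma}}\dd y .
\]
\end{lemma}

\begin{proof}
We may assume that $x=0$ and $f\in C_0^\infty$. With $h(y)\coloneqq|y|+r$ we have
\[
\dv(y\,h^{-2-\gamma})=3h^{-2-\gamma}-(2+\gamma)|y|h^{-3-\gamma}\geq(1-\gamma)h^{-2-\gamma}.
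\]
Multiplying by $|f|^2$ and integrating by parts gives $(1-\gamma)\int|f|^2h^{-2-\gamma}\leq2\int|f|\,|\nabla f|\,h^{-1-\gamma}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The proof of the main result}\label{sec_main}

\subsection{The main estimate}

We measure the size of $u$ near $(x,t)$ at scale $r$ by
\[
A(x,t,r)\coloneqq r^\beta\int_{t-r^{2\alpha}}^t\int\frac{|u(y,s)|^2}{(|y-x|+r)^4}\dd y\dd s .
\]
This equals the quantity $A(0,0,1)$ of the rescaled solution \eqref{scaling}.

\begin{proposition}[Main estimate]\label{prop_main}
If $u$ is a strong solution on $[t-r^{2\alpha},t]$ and $x\in\RR^3$, then
\[
r^\beta|u(x,t)|\leq c\,A(x,t,r)^{1/2}+c\,A(x,t,r)+c\Big(r^\beta\sup_{Q_r(x,t)}|u|\Big)^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{scaling} we may assume that $(x,t,r)=(0,0,1)$. Write $A\coloneqq A(0,0,1)$. We apply \eqref{duhamel} with $s\in(-1,-1/2)$ and split the nonlinear term into the regions $|y|\geq1$ and $|y|<1$. By Lemma~\ref{lem_kernel},
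\[
|u(0,0)|\leq c\int\frac{|u(y,s)|}{(1+|y|)^4}\dd y+c\int_{-1}^0\int_{|y|\geq1}\frac{|u(y,\tau)|^2}{|y|^4}\dd y\dd\tau+c\,\sup_{Q_1}|u|^2\int_{-1}^0|\tau|^{-1/2\alpha}\dd\tau .
\]
The second term is at most $cA$, and the last integral is finite. We now average over $s\in(-1,-1/2)$. Since $(1+|y|)^{-4}$ is integrable, the Cauchy--Schwarz inequality bounds the average of the first term by $cA^{1/2}$.
\end{proof}

\subsection{The barrier}

In this subsection and the next, $u$ is a strong solution on $[-1,0)$, and
\[
E\coloneqq\int_{-1}^0\int\frac{|u|^2+|\nabla u|^2}{(1+|y|)^4}\dd y\dd s .
\]
Our barrier is the parabolic boundary of the cylinder $Q_\rho$ given by the next lemma.

\begin{lemma}\label{lem_barrier}
There exists $\rho\in(1/2,1)$ with the following property. If $(x,t)\in Q_\rho$ and $r=(\rho-\ell(x,t))/2$, then $[t-r^{2\alpha},t]\subset(-1,0)$ and
\[
A(x,t,r)\leq cE .
\]
\end{lemma}

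\begin{proof}
Let $f(y,s)\coloneqq(1+|y|)^{-2}u(y,s)$, so that $\int_{-1}^0\int(|f|^2+|\nabla f|^2)\leq cE$.

\medskip
\noindent\emph{Step 1.} We choose $\rho$.

Since $\gamma<1$, we have $\int_{1/2}^1|\lambda-\rho|^{-\gamma}\dd\rho\leq c$ for all $\lambda\in\RR$. By Tonelli's theorem there is therefore $\rho\in(1/2,1)$ such that
\begin{equation}\label{good_rho}
\int_{-1}^0\int\frac{|\nabla f(y,s)|^2}{|\ell(y,s)-\rho|^{\gamma}}\dd y\dd s\leq cE .
\end{equation}

\noindent\emph{Step 2.} We estimate $A(x,t,r)$.

Let $(x,t)$ and $r$ be as in the statement, and let $s\in[t-r^{2\alpha},t]$ and $y\in\RR^3$. Then $|s|^{1/2\alpha}\leq\ell(x,t)+r<\rho$, so $s\in(-1,0)$. By \eqref{triangle},
\begin{equation}\label{dist}
|\ell(y,s)-\rho|\leq\ell(y-x,s-t)+2r\leq3(|y-x|+r).
\end{equation}
We also have
\begin{equation}\label{weights}
\frac{r^\beta|u(y,s)|^2}{(|y-x|+r)^4}\leq c\,\frac{|f(y,s)|^2}{(|y-x|+r)^{2+\gamma}}+c\,|f(y,s)|^2 .
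\end{equation}
Indeed, if $|y|\leq2$ then the first term on the right suffices, because $|u|\leq9|f|$, $r\leq|y-x|+r$ and $4-\beta=2+\gamma$. If $|y|>2$ then the second suffices, because $r<1$ and $|y-x|\geq|y|-1\geq(1+|y|)/3$.

We integrate \eqref{weights} and apply Lemma~\ref{lem_hardy} at each time to obtain
\[
A(x,t,r)\leq c\int_{t-r^{2\alpha}}^t\int\frac{|\nabla f(y,s)|^2}{(|y-x|+r)^{\gamma}}\dd y\dd s+cE .
\]
By \eqref{dist} and \eqref{good_rho}, the double integral is at most $cE$.
\end{proof}

\subsection{Regularity inside the barrier}

\begin{theorem}\label{thm_reg}
There exists $\varepsilon_0=\varepsilon_0(\alpha)>0$ such that every strong solution on $[-1,0)$ with $E\leq\varepsilon_0$ is bounded in $Q_{1/4}$.
\end{theorem}

\begin{proof}
Take $\rho$ from Lemma~\ref{lem_barrier}, and let
\[
d(x,t)\coloneqq\max(\rho-\ell(x,t),0),\qquad M(t)\coloneqq\max_{x\in\RR^3}\,d(x,t)^\beta|u(x,t)| .
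\]
Since $u$ is continuous and $d$ vanishes for $|x|\geq1$ and for $t=-1$, the function $M$ is continuous on $[-1,0)$ and $M(-1)=0$. We claim that $M<\eta$ on $[-1,0)$, for a constant $\eta=\eta(\alpha)>0$ chosen below.

If not, let $t$ be the first time at which $M(t)=\eta$, and let $x$ be a point where the maximum is attained. Then $(x,t)\in Q_\rho$, and we set $r\coloneqq d(x,t)/2$. By \eqref{triangle} we have $d\geq r$ in $Q_r(x,t)$. As $M\leq\eta$ up to time $t$, it follows that $r^\beta|u|\leq\eta$ in $Q_r(x,t)$. Proposition~\ref{prop_main} and Lemma~\ref{lem_barrier} now give
\[
\eta=(2r)^\beta|u(x,t)|\leq c_*\big(E^{1/2}+E+\eta^2\big),
\]
where $c_*$ depends only on $\alpha$. This is a contradiction if we take $\eta\coloneqq1/(2c_*)$, and $\varepsilon_0$ so small that $c_*(\varepsilon_0^{1/2}+\varepsilon_0)<\eta/2$.

This proves the claim. Since $d\geq1/4$ in $Q_{1/4}$, we conclude that $|u|\leq4^\beta\eta$ there.
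\end{proof}

\subsection{The singular set}

We now return to a Leray--Hopf weak solution $u$.

\begin{proposition}\label{prop_count}
If $b_i<\infty$ and $0<R<(b_i-a_i)^{1/2\alpha}$, then
\[
N(S_i,R)\leq c\,\|u_0\|^2R^{-(5-4\alpha)} .
\]
\end{proposition}

\begin{proof}
Write $b\coloneqq b_i$ and let $x\in S_i$. Since $u$ is bounded on $\RR^3\times J$ for every compact $J\subset(a_i,b)$, it must be unbounded in $Q_{R/4}(x,b)$. Hence $R^\beta u(x+R\,\cdot\,,b+R^{2\alpha}\,\cdot\,)$ is a strong solution on $[-1,0)$ that is unbounded in $Q_{1/4}$. By Theorem~\ref{thm_reg} it has $E>\varepsilon_0$, that is,
\begin{equation}\label{concentration}
\varepsilon_0<R^\beta\int_{b-R^{2\alpha}}^b\int\frac{|u|^2+R^2|\nabla u|^2}{(|y-x|+R)^4}\dd y\dd s .
\end{equation}

Let $x_1,\dots,x_n\in S_i$ have mutual distances at least $R$. The balls $B(x_m,R/2)$ are disjoint, so for every $y$
\[
\sum_{m=1}^n\frac1{(|y-x_m|+R)^4}\leq\frac c{R^3}\int\frac{\dd z}{(|y-z|+R)^4}=\frac c{R^4}.
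\]
Moreover $R^2\|\nabla u\|^2\leq\|u\|^2+R^{2\alpha}\|(-\Delta)^{\alpha/2}u\|^2$, by Plancherel's theorem and the inequality $\lambda^2\leq1+\lambda^{2\alpha}$ for $\lambda\geq0$. Summing \eqref{concentration} over $x_1,\dots,x_n$ and using the energy inequality \eqref{EI} from time $0$, we get
\[
n\,\varepsilon_0\leq c\,R^{2\alpha-5}\int_{b-R^{2\alpha}}^b\Big(\|u(s)\|^2+R^{2\alpha}\|(-\Delta)^{\alpha/2}u(s)\|^2\Big)\dd s\leq c\,R^{4\alpha-5}\|u_0\|^2 .
\]
Thus there is such a family with $n$ maximal, and for this family the balls $B(x_m,R)$ cover $S_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $R_j\coloneqq2^{-j(1+\varepsilon)}/2$. For each $i\leq j$ with $R_j^{2\alpha}<b_i-a_i<\infty$, cover $S_i$ by balls of radius $R_j$ as in Proposition~\ref{prop_count}. Let $\B_j$ consist of the cubes circumscribed about all of these balls. They have sidelength $2^{-j(1+\varepsilon)}$, and since $\alpha>1$,
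\[
\#\B_j\leq c\,\|u_0\|^2\,j\,2^{j(1+\varepsilon)(5-4\alpha)}=c\,\|u_0\|^2\,j\,2^{-4j\varepsilon(\alpha-1)}\,2^{j(5-4\alpha+\varepsilon)}\leq C\,2^{j(5-4\alpha+\varepsilon)} .
\]
Each $S_i$ is covered by $\B_j$ for all sufficiently large $j$, so $S\subset\limsup_{j\to\infty}\bigcup_{Q\in\B_j}Q$.

Finally, letting $R\to0$ in Proposition~\ref{prop_count} shows that each $S_i$ has finite $(5-4\alpha)$-dimensional Hausdorff measure. As $S$ is a countable union of these sets, $d_H(S)\leq5-4\alpha$.
\end{proof}

\section{The box-counting dimension}\label{sec_box}

Proposition~\ref{prop_count} uses balls of a single radius, so no refinement of the argument is needed.

\begin{proof}[Proof of Theorem~\ref{thm_box}]
If $R^{2\alpha}<\min_{i\leq k}(b_i-a_i)$, then Proposition~\ref{prop_count} gives
\[
N(S^{(k)},R)\leq c\,k\,\|u_0\|^2R^{-(5-4\alpha)} .
\]
Taking logarithms and letting $R\to0$ yields $d_B(S^{(k)})\leq5-4\alpha$.
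\end{proof}

\end{document}
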